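\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\SK}{\mathbf{SK}}
\newcommand{\FVA}{\omega\mathbf{FVA}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\lin}{\multimap}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}

\journal{Preprint}

\begin{document}

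\begin{frontmatter}

\title{A linear Jung--Tix theorem: the probabilistic powerdomain as the exponential of classical linear logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $*$-autonomous category of continuous domains whose exponential modality is the subprobabilistic powerdomain. Its objects are convex FS-domains, each isomorphic to its double dual. Its morphisms are all linear Scott-continuous maps, and its co-Kleisli morphisms are all Scott-continuous maps. It has recursive types, and it contains both the powerdomains of RB-domains and the probabilistic coherence spaces. The objects are approximated by ordered polytopes that satisfy a splitting condition. We also show that this condition is forced: an ordered polytope can be added to the category, keeping continuity and closure under products, linear function spaces and the powerdomain, only if it splits. Sufficiency is proved by eroding the faces of a polytope monotonically. Necessity is proved by differentiating finitely separated maps and applying Perron--Frobenius theory.
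\end{abstract}

\end{frontmatter}

\section{Introduction}

Jones and Plotkin model probabilistic choice over a dcpo $X$ by the dcpo $\V X$ of continuous subprobability valuations \cite{JonesPlotkin,Jones}. Jung and Tix asked for a cartesian closed category of continuous domains preserved by $\V$ \cite{JungTix}. Chen, Kou and Lyu ruled out the RB-domains \cite{CKL1} and then found such a category, $\FVA$ \cite{CKL2}. Xi, Shen and Zhao proved that the pointed FS-domains form another \cite{XSZ}.

These theorems do not cover the linear structure of $\V X$. Probabilistic programs act linearly on distributions and, dually, on expectations, but FS-domains are not closed under spaces of linear maps. Even a continuous lattice can have a dual that is not continuous (Example~\ref{ex:dual}). For nondeterminism, Huth, Jung and Keimel solved the corresponding problem with a $*$-autonomous category of continuous lattices \cite{HJK}. Probabilistic models of linear logic have developed separately from powerdomain theory. Probabilistic coherence spaces \cite{DanosEhrhard} handle discrete data. The models of Slavnov \cite{Slavnov}, Geoffroy \cite{Geoffroy} and Ehrhard--Geoffroy \cite{EG} go beyond discrete data, but their objects are not required to be continuous domains, and their exponentials are not $\V$.

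Here we solve the Jung--Tix problem together with its linear structure. Put $I=[0,1]$. By a \emph{Kegelspitze} we mean a convex subset of a cube $I^S$ that contains $0$ and is closed under directed suprema, with the pointwise order. These are the Kegelspitzen of Keimel and Plotkin \cite{KeimelPlotkin} whose order is determined by linear maps into $I$. A map is \emph{linear} if it is Scott-continuous and preserves $0$ and convex combinations. The linear maps $K\to L$ form a Kegelspitze $K\lin L$, and we put $K^*=K\lin I$. A \emph{linear solution} is a class of Kegelspitzen that contains $I$, consists of continuous dcpos, and is closed under isomorphisms, finite products, $\lin$ and $\V$.

Our first result, Theorem~\ref{thm:model}, gives a linear solution $\SK$, consisting of FS-domains, in which duality is involutive:
\[
\boxed{\;K,L\in\SK\quad\Longrightarrow\quad
K\lin L\in\SK,\qquad \V K\in\SK,\qquad K\cong K^{**}.\;}
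\]
It is a model of classical linear logic with $!=\V$, and Girard's decomposition $\V K\lin L$ of the function type is the ordinary Scott function space. It contains $\V X$ for every $X$ that is an RB-domain or belongs to $\FVA$. It also contains the probabilistic coherence spaces as a full subcategory.

The objects of $\SK$ are approximated by ordered polytopes. One cannot use all of these, because some are not FS-domains (Example~\ref{ex:nonFS}). An ordered polytope has two cones: the cone $C$ generated by its points and the cone $E_+\supseteq C$ that defines its order. We call it \emph{intrinsic} if $C=E_+$. We call it \emph{split} if its identity is a difference of two maps that send $E_+$ into $C$ and lie below a multiple of the identity. Our second result, Theorem~\ref{thm:classification}, says that for an ordered polytope $Q$,
\[
\boxed{\;Q\text{ lies in a linear solution containing all intrinsic polytopes}
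\quad\Longleftrightarrow\quad Q\text{ is split}.\;}
\]
Hence $\SK$ is maximal among the linear solutions generated by their polytopes.

Several tools come from earlier work. Approximation by factorization and randomized grid rounding are used in \cite{CKL2}. The passage from a dense family of approximants to a directed one follows \cite[Lemma~4.4]{CKL2} and \cite{XSZ}. The use of linear approximate identities to obtain a self-dual category of domains goes back to \cite{HJK}. Averaging the derivative of a monotone map is the method of \cite{CKL1}. The new ingredients are the splitting condition, the erosion theorem it implies, and the proof that it is necessary.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:split} defines $\SK$ and establishes its linear structure. Section~\ref{sec:erosion} proves the FS property and closure under $\V$. Section~\ref{sec:obstruction} derives splitting from the FS property of function spaces. Section~\ref{sec:main} assembles the two theorems.

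\section{Kegelspitzen and polyhedral approximants}\label{sec:notation}

\subsection{Domain-theoretic notation}

Our reference for domains is \cite{AJ}. We write $[D\to D']$ for the dcpo of Scott-continuous maps. A map $f\in[D\to D]$ is \emph{finitely separated} if there is a finite set $M$ such that each $x$ satisfies $f(x)\le m\le x$ for some $m\in M$. A pointed dcpo is an \emph{FS-domain} if its identity is a directed supremum of finitely separated maps, and an \emph{RB-domain} if these maps can be chosen with finite image. FS-domains are continuous. An \emph{L-domain} is a pointed continuous dcpo whose principal ideals are complete lattices.

Call a set $\mathcal F\subseteq[D\to D]$ of maps below $\id$ \emph{dense} if, given finitely many Scott-open sets $O_i$ and points $x_i\in O_i$, some $f\in\mathcal F$ has $f(x_i)\in O_i$ for all $i$. A directed family with supremum $\id$ is dense. Taking preimages of the $O_i$ gives two further facts.
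\begin{enumerate}[label=(D\arabic*)]
\item If $\mathcal F$ is dense, so is $\{gf:f,g\in\mathcal F\}$.
\item Suppose $\id_D$ is the directed supremum of maps $b_\alpha a_\alpha$, where $a_\alpha:D\to D_\alpha$ and $b_\alpha:D_\alpha\to D$ are Scott-continuous. If each $\mathcal F_\alpha$ is dense on $D_\alpha$, then the maps $b_\alpha fa_\alpha$ with $f\in\mathcal F_\alpha$ form a dense set on $D$.
\end{enumerate}

\begin{lemma}[From dense to directed]\label{lem:directed}
Let $\mathcal F$ be dense and closed under composition. Assume that for each $f\in\mathcal F$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\up f(x)$ is a Scott neighbourhood of $x$, for every $x$;
\item there is a finite set $M_f$ such that $gf\le h$ whenever $g,h\in\mathcal F$ and $g\le h$ on $M_f$.
\end{enumerate}
Then $\{gf:f,g\in\mathcal F\}$ is directed with supremum $\id$. In particular, a pointed dcpo on which the finitely separated maps are dense is an FS-domain.
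\end{lemma}

\begin{proof}
Consider $g_1f_1$ and $g_2f_2$. By (D1) and (a), some composite $h$ satisfies $h(m)\ge g_i(m)$ for $m\in M_{f_i}$ and $i=1,2$. By (b) it lies above both maps. If the supremum $y$ of the values at $x$ were not above $x$, the open set $D\setminus\down y$ would contradict (D1).

Finitely separated maps are closed under composition. Let $f$ be separated by $M$. The intersection of the sets $f^{-1}(D\setminus\down m)$, over $m\in M$ with $f(x)\not\le m$, is an open neighbourhood of $x$ inside $\up f(x)$. This gives (a). For (b), use $gf(x)\le g(m)\le h(m)\le h(x)$.
\end{proof}

\subsection{Kegelspitzen and valuations}

If $L\subseteq I^S$, then $K\lin L\subseteq I^{K\times S}$ and $[X\to L]\subseteq I^{X\times S}$ are Kegelspitzen. Exchanging arguments gives
\begin{equation}\label{eq:swap}
K\lin(L\lin M)\cong L\lin(K\lin M).
\end{equation}
The evaluation map $\eta_K:K\to K^{**}$ is linear and natural. It is an order embedding, because the coordinates of $K$ belong to $K^*$.

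The powerdomain $\V X$ is a Kegelspitze with coordinates $\mu\mapsto\mu(U)$, for $U$ Scott-open. We use the following facts from \cite{Jones}. Integration is linear and Scott-continuous in both the function and the valuation. The functor $\V$ preserves directed suprema of maps. If $X$ is continuous, every element of $\V X$ is a directed supremum of simple valuations $\sum r_i\delta_{x_i}$. The next lemma is a well-known consequence.

\begin{lemma}[Freeness]\label{lem:free}
For a continuous dcpo $X$ and a Kegelspitze $L$, composition with $x\mapsto\delta_x$ is an isomorphism $\V X\lin L\cong[X\to L]$.
\end{lemma}

\begin{proof}
For $k\in[X\to L]$ put $\bar k(\mu)_s=\int k(x)_s\,d\mu(x)$. This linear map into $I^S$ sends simple valuations into $L$, and therefore all valuations. It is the only linear map with $\bar k(\delta_x)=k(x)$, and it depends affinely and monotonically on $k$.
\end{proof}

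\begin{example}[FS is not enough]\label{ex:dual}
The lower semicontinuous maps from the Euclidean interval $[0,1]$ to $I$ form a Kegelspitze $K$ that is a continuous lattice, hence an FS-domain. Suppose $\varphi\in K^*$ is way below the Lebesgue integral. For each point $t$, that integral is the supremum of the integrals over $\{s:|s-t|>1/m\}$. So $\varphi$ vanishes on the indicator of an open neighbourhood of $t$. By compactness $\varphi=0$. Thus $K^*$ is not continuous.
\end{example}

\subsection{Polyhedral notation}

From now on, a \emph{polytope} is a Kegelspitze of the form $Q=C\cap I^n$, up to isomorphism, where $C\subseteq\R^n_{\ge0}$ is a polyhedral cone. We write
\[
E=\spn C,\qquad E_+=E\cap\R^n_{\ge0},
\]
and use primes for the data of a second polytope $Q'$. We call $C$ the \emph{cone} and $E_+$ the \emph{order cone} of $Q$. Both are finitely generated. The set $Q$ has interior in $E$, and its directed suprema are Euclidean limits. The norm is the maximum norm, and $(x-\eps)_+$ has coordinates $\max(x_j-\eps,0)$. An \emph{operator} is a homomorphism of vector spaces.

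Recall that $Q$ is intrinsic if $C=E_+$. Every pointed polyhedral cone is the cone of an intrinsic polytope: take its defining inequalities as coordinates. Examples are $I$ and
\[
\Sq=\{(a,b,c,d)\in I^4:a+b=c+d\}.
\]

For $x\in C$ put
\[
J_x=\{z\in E:-Nx\le z\le Nx\text{ for some }N\}=\{z\in E:\supp z\subseteq\supp x\},
\qquad F_x=C\cap J_x.
\]
We call $Q$ \emph{facially full} if $\spn F_x=J_x$ for every $x\in C$. In that case $\relint F_x$ is the interior of $F_x$ in $J_x$.

\begin{lemma}[Linear maps between polytopes]\label{lem:hom}
If $Q$ and $Q'$ are polytopes, so is $Q\lin Q'$. It spans the space of all operators $T:E\to E'$, and its cone and order cone are
\[
\{T:TC\subseteq C',\ TE_+\subseteq E'_+\}
\qquad\text{and}\qquad
\{T:TC\subseteq E'_+\}.
\]
Moreover, $\eta_Q$ is an isomorphism.
\end{lemma}

\begin{proof}
An affine map $Q\to Q'$ preserving $0$ extends uniquely to an operator $T$ with $TC\subseteq C'$. Since $Q$ has interior, the map is monotone exactly when $TE_+\subseteq E'_+$, and it is then Scott-continuous. These conditions define a polyhedral cone. Take as coordinates the numbers $(Tv)_j$, for $v$ a vertex of $Q$. They determine the pointwise order, and a member of the cone maps $Q$ into $Q'$ exactly when they are at most $1$. The cone contains the operators $z\mapsto z_jc$ with $c\in C'$, which span all operators.

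Taking $Q'=I$, the cone of $Q^*$ is the dual cone of $E_+$, and its order cone is the dual cone of $C$. Applying this twice, the cone of $Q^{**}$ is $C$. A point of $C$ on which all members of $Q^*$ are at most $1$ lies in $Q$. So $\eta_Q$ is onto.
\end{proof}

\section{Split polytopes and the linear structure}\label{sec:split}

\subsection{The splitting condition}

An operator $s:E\to E$ is \emph{admissible} if
\[
sE_+\subseteq C
\qquad\text{and, for some }N,\qquad
sx\le Nx\quad(x\in C).
\]
Admissible operators are monotone and form a convex cone. The polytope $Q$ is \emph{split} if $\id_E$ is a difference of two admissible operators.

\begin{lemma}[Supply of split polytopes]\label{lem:supply}
Intrinsic polytopes are split, and so is $\V P$ for every finite poset $P$. If $Q$ and $Q'$ are split, so are $Q\times Q'$ and $Q\lin Q'$.
\end{lemma}

\begin{proof}
On an intrinsic polytope the identity is admissible. The cone of $\V P$ is generated by the $\delta_a$. For an upper set $U\subseteq\up a$, the operator $\mu\mapsto\mu(U)\delta_a$ is admissible with $N=1$, and
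\[
\mu=\sum_{a\in P}\mu(\up a)\,\delta_a-\sum_{a\in P}\mu(\up a\setminus\{a\})\,\delta_a .
\]
Products split componentwise.

Let $s$ and $s'$ be admissible for $Q$ and $Q'$. If $T$ is in the order cone of $Q\lin Q'$, then
\[
s'TsE_+\subseteq s'TC\subseteq s'E'_+\subseteq C',
\]
so $s'Ts$ is in its cone. If $T$ is in the cone and $x\in C$, then $s'Tsx\le N'Tsx\le N'NTx$. Thus $T\mapsto s'Ts$ is admissible. Writing $\id_E=s_1-s_2$ and $\id_{E'}=s_1'-s_2'$, we obtain the splitting
\[
T=(s_1'Ts_1+s_2'Ts_2)-(s_1'Ts_2+s_2'Ts_1).\qedhere
\]
\end{proof}

\begin{lemma}[Splitting fills the faces]\label{lem:full}
A split polytope is facially full.
\end{lemma}

\begin{proof}
The space $J_x$ is spanned by the vectors $z\in E$ with $0\le z\le x$. For such $z$ and admissible $s$, we have $sz\in C$ and $sz\le sx\le Nx$. Hence $sz\in F_x$, and $z=s_1z-s_2z\in\spn F_x$.
\end{proof}

\subsection{The category $\SK$}

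A Kegelspitze $K$ belongs to $\SK$ if $\id_K$ is a directed supremum of maps $ba$, where $a:K\to Q$ and $b:Q\to K$ are linear and $Q$ is a split polytope that may vary with the map. The morphisms of $\SK$ are all linear maps.

\begin{lemma}[Saturation]\label{lem:saturation}
If $\id_K$ is a directed supremum of maps that factor linearly through objects of $\SK$, then $K\in\SK$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the maps $f=r\,ba$, where $0<r<1$ and $ba\le\id_K$ factors linearly through a split polytope $Q$. This set is closed under composition, and it is dense by (D2). It suffices to check the two conditions of Lemma~\ref{lem:directed}.

The set of $z$ such that $a(z)_j>r\,a(x)_j$ for all $j\in\supp a(x)$ is Scott-open and contains $x$. Its elements satisfy $f(x)=b(r\,a(x))\le ba(z)\le z$. This gives (a). Let $M_f$ be the image under $b$ of the vertices of $Q$. The range of $f$ lies in the convex hull of $M_f$. So $g\le h$ on $M_f$ implies $gf\le hf\le h$, which is (b).
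\end{proof}

\begin{proposition}[Linear structure]\label{prop:linear}
The class $\SK$ is closed under $\lin$, arbitrary products, linear retracts, and bilimits of linear embedding--projection pairs. The category $\SK$ is $*$-autonomous with unit and dualizing object $I$, and it has all products and coproducts.
\end{proposition}

\begin{proof}
Let $(f_\alpha)$ and $(g_\beta)$ be approximating families for $K$ and $L$, factoring through $Q_\alpha$ and $Q'_\beta$. The maps $T\mapsto g_\beta Tf_\alpha$ are directed with supremum the identity of $K\lin L$. They factor through $Q_\alpha\lin Q'_\beta$, which is split. On a product, apply approximants in finitely many components and $0$ in the others. Retracts are covered by Lemma~\ref{lem:saturation}. A bilimit is the Kegelspitze of compatible families in a product. Its identity is a directed supremum of linear maps through the stages, so the same lemma applies.

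Write $f_\alpha=b_\alpha a_\alpha$ and let $\xi\in K^{**}$. By Lemma~\ref{lem:hom}, $a_\alpha^{**}\xi=\eta(q_\alpha)$ for some $q_\alpha\in Q_\alpha$. Hence $f_\alpha^{**}\xi=\eta_K(b_\alpha q_\alpha)$. These elements are directed with supremum $\xi$. Since $\eta_K$ is a Scott-continuous order embedding, the points $b_\alpha q_\alpha$ are directed and $\xi=\eta_K(\sup_\alpha b_\alpha q_\alpha)$. Thus $\eta_K$ is an isomorphism.

Put $K\otimes L=(K\lin L^*)^*$ and $(x\otimes y)(B)=B(x)(y)$. For $M\in\SK$, reflexivity and \eqref{eq:swap} give
\[
(K\otimes L)\lin M\;\cong\;M^*\lin(K\otimes L)^*\;\cong\;M^*\lin(K\lin L^*)\;\cong\;K\lin(L\lin M),
\]
and the composite sends $T$ to $(x,y)\mapsto T(x\otimes y)$. So linear maps out of an iterated tensor product correspond to maps that are linear in each variable. Together with $I\lin M\cong M$, this defines the associativity, symmetry and unit isomorphisms. Their coherence diagrams commute because they do so on pure tensors. Hence $\SK$ is symmetric monoidal closed, and $I$ is dualizing. Coproducts are duals of products of duals.
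\end{proof}

\section{Erosions and finite kernels}\label{sec:erosion}

\subsection{Eroding the faces}

An \emph{$\eps$-erosion} of a polytope $Q$, with \emph{margin} $\gamma>0$, is a Scott-continuous map $g:Q\to Q$ such that
\[
(x-\eps)_+\le g(x)\le(x-\gamma)_+\qquad(x\in Q).
\]
The two bounds need not belong to $Q$.

\begin{proposition}[Existence of erosions]\label{prop:erosion}
A facially full polytope has an $\eps$-erosion for every $\eps>0$.
\end{proposition}

\begin{proof}
We use induction on $\dim E$. If $E=0$, take $g=0$. Otherwise let $0<\eps<1$. For each coordinate $j$ we construct $\theta_j>0$ and a Scott-continuous map $h_j:Q\to Q$ with
\begin{equation}\label{eq:hj}
(x-3\eps)_+\le h_j(x)\le x,
\qquad
h_j(x)_j=0\quad\text{if }x_j\le\theta_j .
\end{equation}
If coordinate $j$ vanishes on $C$, take $h_j=\id$ and $\theta_j=1$. Otherwise let $F=\{x\in C:x_j=0\}$. The polytope $F\cap I^n$ is facially full and has smaller dimension. So it has an $\eps$-erosion $g_F$, with margin $\gamma_F$.

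Choose $w\in\relint F$. Then $F=F_w$ and $\spn F=J_w$. Let $p_0$ be any projection of $E$ onto $J_w$, and put
\[
\sigma(z)=\sum_{l\notin\supp w}z_l,\qquad p(z)=p_0(z)+N\sigma(z)w .
\]
Let $v$ be one of finitely many generators of $C$ or $E_+$. If $\sigma(v)=0$, then $v\in J_w$ and $p(v)=v$. If $\sigma(v)>0$, then $p(v)\in F$ for large $N$, since $w$ is interior to $F$ in $J_w$. We can therefore fix $N$ so that $pC\subseteq F$ and $pE_+\subseteq E_+$. As $p$ fixes the generators of $C$ with $v_j=0$, there is a constant $c>0$ with
\[
\|p(x)-x\|\le c\,x_j\qquad(x\in C).
\]

Choose $\theta_j>0$ with $c\theta_j\le\min(\eps,\gamma_F)$, and define
\[
h_j(x)=
\begin{cases}
g_F\bigl(p(x)/(1+c\theta_j)\bigr),&x_j\le\theta_j,\\
x,&x_j>\theta_j.
\end{cases}
\]
In the first case, $y=p(x)/(1+c\theta_j)$ lies in $F\cap I^n$ and satisfies $x_l-2\eps\le y_l\le x_l+\gamma_F$ for all $l$. This proves \eqref{eq:hj}. The map $h_j$ is Scott-continuous and below $\id$ on the Scott-closed set $\{x_j\le\theta_j\}$, and it equals $\id$ elsewhere. Hence it is monotone. A directed set either stays in that closed set or eventually leaves it, so $h_j$ is Scott-continuous on $Q$.

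Finally let $g=(1-\eps)\,h_1\circ\cdots\circ h_n$. Each factor is monotone and below $\id$, so $g\le(1-\eps)h_j$ for every $j$. Thus $g(x)_j=0$ if $x_j\le\theta_j$, and $g(x)_j\le x_j-\eps\theta_j$ otherwise. So $g$ is a $(3n+1)\eps$-erosion with margin $\eps\min_j\theta_j$. Since $\eps$ was arbitrary, the induction is complete.
\end{proof}

\begin{corollary}[The FS property]\label{cor:FS}
Every object of $\SK$ is an FS-domain.
\end{corollary}

\begin{proof}
A split polytope $Q$ has erosions, by Lemma~\ref{lem:full} and Proposition~\ref{prop:erosion}. Let $g$ be an $\eps$-erosion with margin $\gamma$. If $\|x-x'\|\le\gamma$, then $g(x)\le x'$ and $g(x')\le x$, so $g^2(x)\le g(x')\le x$. Hence $g^2$ is separated by the image of a finite $\gamma$-net. Given $x$ and $r<1$, we have $g^2(x)\ge(x-2\eps)_+\ge rx$ for small $\eps$. So the finitely separated maps are dense on $Q$.

If $ba\le\id_K$ and $f$ is separated by $M$, then $bfa$ is separated by $b(M)$. Now apply (D2) and Lemma~\ref{lem:directed}.
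\end{proof}

For $K=\V P$ with $P$ finite, this recovers a theorem of \cite{CKL2}, proved there with a flow adapted to $P$.

\subsection{Closure under the powerdomain}

The next lemma uses randomized rounding, as in \cite{CKL2}. A preliminary perturbation lets us treat order cones that are not rational.

\begin{lemma}[Finite kernels]\label{lem:kernel}
Let $Q$ be facially full and $\eps>0$. There are $\gamma>0$, a finite subposet $P\subseteq Q$ and a Scott-continuous map $\kappa:Q\to\V P$ such that each $\kappa(x)$ has mass $1$ and is supported on points $y$ with
\[
(x-2\eps)_+\le y\le(x-\gamma)_+ .
\]
\end{lemma}

\begin{proof}
We may assume $E\ne0$. Let $g$ be an $\eps$-erosion with margin $2\gamma$, and choose $\tau>0$ with $3\tau\le\min(1,\eps,\gamma)$. Choose $w$ and $0<\rho\le1$ such that $Q$ contains the ball of radius $\rho$ about $w$ in $E$. Put
\[
u_0(x)=(1-2\tau)x+\frac{\tau}{n}\Bigl(\sum_jx_j\Bigr)w,\qquad u(x)=u_0(x)+\tau w .
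\]
For $x\in Q$ we have $\|u(x)-x\|\le2\tau$, and by convexity $Q$ contains the ball of radius $\tau\rho$ about $u(x)$.

Fix a basis of $E$. Let $\Lambda$ be its integer span, and let $\lfloor\cdot\rfloor:E\to\Lambda$ round down the coefficients in that basis. The operator $u_0$ sends each nonzero generator of $E_+$ to the interior of $E_+$. Every interior point is a nonnegative combination of points of $\Lambda\cap E_+$, because rational points are dense. So there are $k_1,\dots,k_d\in\Lambda\cap E_+$ that span $E$ and generate a cone containing $u_0E_+$. For $t$ uniformly distributed on $[0,1)^d$, put
\[
Y(x,t)=h\Bigl\lfloor u(x)/h+\sum_it_ik_i\Bigr\rfloor ,
\]
with $h>0$ so small that $\|Y(x,t)-u(x)\|\le\tau\rho$ always. Then $Y(x,t)$ lies in the finite set $Q\cap h\Lambda$, and $\|Y(x,t)-x\|\le3\tau$.

Let $P=g(Q\cap h\Lambda)$, and let $\kappa(x)$ be the law of $g(Y(x,t))$. The bounds on its support follow from the choice of $\tau$. The random vector $\sum t_ik_i$ has a density on $E$, so $\kappa$ is continuous for the Euclidean topologies. It remains to prove monotonicity.

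If $x\le x'$, then $(u(x')-u(x))/h=\sum s_ik_i$ with $s_i\ge0$. Write $t_i+s_i=m_i+t_i'$, where $m_i$ is a nonnegative integer and $t_i'\in[0,1)$. Then $t'$ is again uniformly distributed, and
\[
Y(x',t)=Y(x,t')+h\sum_im_ik_i\ge Y(x,t').
\]
Since $g$ is monotone, $\kappa(x)\le\kappa(x')$.
\end{proof}

\begin{proposition}[Powerdomain closure]\label{prop:V}
Let $X$ be a dcpo whose identity is a directed supremum of maps that factor Scott-continuously through finite posets or objects of $\SK$. Then $\V X\in\SK$.
\end{proposition}

\begin{proof}
First let $X=Q$ be a split polytope. Apply Lemma~\ref{lem:kernel} repeatedly, with $\eps_m\to0$ and $2\eps_{m+1}\le\gamma_m$, to obtain kernels $\kappa_m:Q\to\V P_m$. Every point in the support of $\kappa_m(x)$ lies below every point in the support of $\kappa_{m+1}(x)$. These supports converge to $x$ from below. Hence, for Scott-open $U\subseteq Q$, the functions $x\mapsto\kappa_m(x)(U\cap P_m)$ increase to the indicator of $U$. The linear maps
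\[
f_m(\mu)(U)=\int\kappa_m(x)(U\cap P_m)\,d\mu(x)
\]
therefore increase to $\id_{\V Q}$. They factor through the split polytopes $\V P_m$, so $\V Q\in\SK$.

If $\id_X=\sup b_\alpha a_\alpha$, then $\id_{\V X}=\sup\V b_\alpha\circ\V a_\alpha$, and these factors are linear. Lemma~\ref{lem:saturation} gives $\V K\in\SK$ for all $K\in\SK$. A second application gives the general statement.
\end{proof}

\section{The splitting obstruction}\label{sec:obstruction}

\subsection{Positive projections supplied by FS}

\begin{lemma}[Differentiating a finitely separated map]\label{lem:projection}
Let $Q$ be a polytope that is an FS-domain, and let $x\in C$. Then there is a monotone projection operator of $J_x$ onto $\spn F_x$.
\end{lemma}

\begin{proof}
Assume $x\ne0$, and put $H=\spn F_x$. If $y_i\to y$ in $Q$ and $r<1$, then eventually $y_i\ge ry$. So the coordinates of a Scott-continuous self-map of $Q$ are lower semicontinuous. By Dini's theorem, a directed family of such maps with supremum $\id$ converges uniformly.

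Fix a smooth probability density $\psi$ on $H$ with compact support in the relative interior of $F_x\cap\frac12Q$. Given $\eps>0$, choose a map $g$ separated by a finite set $M$, with $\|g(y)-y\|\le\eps$ on $Q$. Let $0<\tau<\frac12$ be smaller than every positive coordinate of every point of $M$. If $y\in(F_x\cap\frac12Q)+\tau Q$, then each $m\in M$ below $y$ has support in $\supp x$. Consequently $g(y)\in F_x$.

Let $\zeta$ be a random vector in $E$ with a smooth density compactly supported in the interior of $\tau Q$. For $h\in E$ near $0$, define
\[
G(h)=\int_H\mathbb E\,g(s+\zeta+h)\,\psi(s)\,ds .
\]
This map is smooth, monotone and $H$-valued. So its derivative at $0$ is a monotone operator $\Pi_\eps:E\to H$. For $h\in H$, moving the translation onto $\psi$ gives
\[
\Pi_\eps h-h=-\int_H\mathbb E\bigl[g(s+\zeta)-(s+\zeta)\bigr]\,\partial_h\psi(s)\,ds .
\]
The right side has norm at most $\eps\int|\partial_h\psi|$, and $\psi$ does not depend on $\eps$. Thus $\Pi_\eps\to\id$ on $H$ as $\eps\to0$.

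If $-Nx\le z\le Nx$, then $-N\Pi_\eps x\le\Pi_\eps z\le N\Pi_\eps x$. Hence the restrictions of the $\Pi_\eps$ to $J_x$ stay bounded. Any limit point is the required projection.
\end{proof}

\begin{lemma}[The square test]\label{lem:square}
If $Q$ is a polytope and $\Sq\lin Q$ is an FS-domain, then $Q$ is facially full.
\end{lemma}

\begin{proof}
The cone of $\Sq$ has four generators, subject to the single relation $a_0+a_1=a_2+a_3$. By Lemma~\ref{lem:hom}, the cone of $\Sq\lin Q$ is therefore
\[
\{(y_0,y_1,y_2,y_3)\in C^4:y_0+y_1=y_2+y_3\},
\]
ordered componentwise. Let $x\in C$, choose $v\in\relint C$, and put $X=(2x,2v,x+v,x+v)$. Let $\Pi:J_X\to\spn F_X$ be given by Lemma~\ref{lem:projection}.

Take $z\in J_x$. The vector $(z,0,z,0)$ lies between two multiples of $(x,0,x,0)\in F_X$. So does its image under $\Pi$, which must then have the form $(p,0,p,0)$. Here $p\in\spn F_x$, because it is the first component of an element of $\spn F_X$. Similarly $\Pi(z,0,0,z)=(p',0,0,p')$.

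For every $c\in C$, both $(0,c,c,0)$ and $(0,c,0,c)$ belong to $F_X$. Hence $(0,0,z,-z)\in\spn F_X$, and $\Pi$ fixes this vector. Comparing third components gives $z=p\in\spn F_x$.
\end{proof}

\begin{example}\label{ex:nonFS}
Let $Q=\{(a,b,c)\in I^3:|a-b|\le c\}$. At $x=(1,1,0)$, the face $F_x$ is a ray and $J_x$ is a plane. So the polytope $\Sq\lin Q$ is not an FS-domain.
\end{example}

\subsection{An inward operator}

For the rest of this section, $\mathcal P$ is a class of polytopes that contains the intrinsic ones, is closed under $\lin$, and consists of FS-domains. By Lemma~\ref{lem:square}, all its members are facially full. It is closed under duals, since $I$ is intrinsic.

\begin{lemma}[Moving points into their faces]\label{lem:inward}
For $Q\in\mathcal P$ there is an operator $T:E\to E$ with $Tx\in\relint F_x$ for all $x\in C$.
\end{lemma}

\begin{proof}
Choose points $x_1,\dots,x_m$, one in the relative interior of each nonzero convex face of $C$. They generate $C$. The vectors $(x_i,\pm e_i)$ generate a pointed cone that spans $E\times\R^m$. Let $A$ be an intrinsic polytope with this cone. Then $A\lin Q\in\mathcal P$ has cone
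\[
\{(T,z_1,\dots,z_m):Tx_i\pm z_i\in C\text{ for all }i\},
\]
where $T$ is an operator on $E$ and $z_i\in E$. It is ordered by the values $Tx_i\pm z_i$.

Let $X=(\id,0,\dots,0)$. The face $F_X$ is given by the conditions $Tx_i\pm z_i\in F_{x_i}$, and $J_X$ contains $\{0\}\times\prod_iJ_{x_i}$. Choose $(T,z_1,\dots,z_m)\in\relint F_X$. By facial fullness, $Tx_i+z_i+2z\in F_{x_i}$ for all small $z\in J_{x_i}$. Averaging with $Tx_i-z_i$ gives $Tx_i+z\in F_{x_i}$. Thus $Tx_i\in\relint F_{x_i}$.

It follows that $Tx\in F_x$ for all $x\in C$. A nonzero $x\in C$ lies in the relative interior of the same convex face as some $x_i$. Then $F_x=F_{x_i}$ and $x-\eps x_i\in F_x$ for small $\eps>0$. Hence $Tx=T(x-\eps x_i)+\eps Tx_i\in\relint F_x$.
\end{proof}

\begin{lemma}[A monotone inward operator]\label{lem:S}
For $Q\in\mathcal P$ there is a monotone operator $S:E\to E$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
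\item for some $N$ and all $x\in C$, we have $Sx\in\relint F_x$ and $Sx\le Nx$;
\item for each $k\in E_+$ there is $w\in C$ with $k\in J_w$ and $\supp Sk=\supp w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be given by Lemma~\ref{lem:inward} for $Q$. Let $T'$ be the operator on $E$ whose adjoint is given by that lemma for $Q^*$. Checking on generators of the cones of $Q$ and $Q^*$ shows that $T$ and $T'$ belong to the space $J_{\id}$ of the polytope $Q\lin Q$. This polytope is facially full. So any $S\in\relint F_{\id}$ satisfies $S-\eps T,\ S-\eps T'\in F_{\id}$ for small $\eps>0$. Such an $S$ is monotone and preserves every $J_x$. The first membership gives (i). The second gives
\[
\varphi S\in\relint F_\varphi\qquad\text{for every }\varphi\text{ in the cone of }Q^*.
\]

Given $k\in E_+$, let $\varphi$ be the sum of the coordinates outside $\supp Sk$. Let $F=\{x\in C:\varphi(x)=0\}$ and choose $w\in\relint F$. Then $F=F_w$ and $\supp w\subseteq\supp Sk$. A functional $\ell$ that vanishes on $F$ is bounded in absolute value by a multiple of $\varphi$ on the generators of $C$. So $\ell\in J_\varphi$, and $\varphi S\pm t\ell$ is nonnegative on $E_+$ for small $t>0$. Since $\varphi(Sk)=0$, we get $\ell(k)=0$. Therefore $k\in\spn F=J_w$. Then also $Sk\in J_w$, which proves (ii).
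\end{proof}

\subsection{The Perron--Frobenius argument}

We use the following form of the Perron--Frobenius theorem \cite[Chapter~1, Theorem~3.2]{BP}. If an operator on a nonzero finite-dimensional space preserves a closed, pointed, spanning convex cone, then its spectral radius is an eigenvalue with an eigenvector in that cone.

\begin{proposition}[Splitting is necessary]\label{prop:necessary}
Every $Q\in\mathcal P$ is split.
\end{proposition}

\begin{proof}
Take $S$ from Lemma~\ref{lem:S}. Let $\psi$ be a functional that is nonnegative on $C$, and let $k\in E_+$. We shall prove that
\begin{equation}\label{eq:dichotomy}
\psi(e^{tS}k)=0\ \text{ for all }t\ge0,
\qquad\text{or}\qquad
\psi(e^{tS}k)\to+\infty\ \text{ as }t\to\infty .
\end{equation}
This suffices. Apply it to finitely many $\psi$ defining $C$ and finitely many $k$ generating $E_+$. For large $t$, both $e^{tS}$ and $e^{tS}-\id$ then map $E_+$ into $C$. Both lie below $e^{tN}\id$ on $C$. So they are admissible, and their difference is $\id$.

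\emph{Step 1: a quotient.} Let $G=\{x\in C:\psi(Sx)=0\}$, and choose $x_0\in G$ with the largest support. Then $G\subseteq J_{x_0}$. The functional $\psi$ is nonnegative on $F_{x_0}$ and zero at its relative interior point $Sx_0$. So it vanishes on $J_{x_0}$. Both $S$ and $\psi$ thus pass to $\bar E=E/J_{x_0}$, and we mark images in this quotient by a bar. The cone $\bar E_+$ is polyhedral. It is pointed, because $J_{x_0}$ is the kernel of the projection onto the coordinates outside $\supp x_0$. We order $\bar E$ by this cone.

For $v\in E_+$ with $\bar v\ne0$, choose $w$ for $v$ by Lemma~\ref{lem:S}(ii), and put $W_v=\bar J_w$. This space contains $\bar v$ and is invariant under $S$. It is spanned by the invariant pointed polyhedral cone $\bar F_w$. Moreover, $S\bar v$ is an \emph{order unit} of $W_v$: every element of $W_v$ lies between two multiples of it.

\emph{Step 2: if $u\in\bar E_+$ and $Su=\lambda u$ with $\lambda>0$, then $u\in\bar C$.} For fixed $\lambda$, these vectors form a pointed polyhedral cone. We may assume that $u=\bar v$, with $v\in E_+$, spans one of its extreme rays. Then $u$ is an order unit of $W_v$. So the powers of $S/\lambda$ are bounded on $W_v$, and the spectral radius of $S$ there is $\lambda$. The Perron--Frobenius theorem gives a nonzero $u'\in\bar F_w$ with $Su'=\lambda u'$. Since $0\le u'\le cu$ for some $c$, extremality makes $u$ a positive multiple of $u'$.

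\emph{Step 3: proof of \eqref{eq:dichotomy}.} If $\bar k=0$, the first alternative holds. Otherwise let $\lambda$ be the spectral radius of $S$ on $W_k=\bar J_w$. It is positive, because $S\bar w\ge\eps\bar w$ for some $\eps>0$. It is an eigenvalue, and every other eigenvalue has smaller real part. By the Jordan form, there is an integer $d\ge0$ such that
\[
t^{-d}e^{-\lambda t}e^{tS}\longrightarrow Z\ne0\quad\text{on }W_k,
\qquad SZ=ZS=\lambda Z .
\]
The operator $Z$ is monotone, so it does not annihilate the order unit $S\bar k$. Hence $u=Z\bar k$ is a nonzero eigenvector in $\bar E_+$. By Step~2, $u=\bar x$ for some $x\in C$, and $x\notin G$ since $u\ne0$. Therefore
\[
t^{-d}e^{-\lambda t}\psi(e^{tS}k)\longrightarrow\psi(u)=\lambda^{-1}\psi(Sx)>0,
\]
which gives the second alternative.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{The model of linear logic}

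By a \emph{model of classical linear logic} we mean a $*$-autonomous category with finite products, together with a strong symmetric monoidal left adjoint into it from a cartesian closed category. The induced comonad interprets $!$; see \cite{Benton,Mellies}.

A \emph{probabilistic coherence space} on a countable set $A$ is a set $P\subseteq\R^A_{\ge0}$ with $P=P^{\perp\perp}$ on which each coordinate is bounded and not identically zero \cite{DanosEhrhard}. Here $P^\perp=\{u\ge0:\langle x,u\rangle\le1\text{ for all }x\in P\}$. Morphisms are nonnegative matrices mapping one such set into another. The coordinates $\langle\cdot,u\rangle$, for $u\in P^\perp$, make $P$ a Kegelspitze with the order of $\R^A$.

\begin{theorem}[Linear Jung--Tix theorem]\label{thm:model}
The class $\SK$ is a linear solution consisting of FS-domains. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item it is a model of classical linear logic with $!=\V$, whose co-Kleisli morphisms $K\to L$ are all Scott-continuous maps;
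\item every recursive equation built from objects of $\SK$ with $\lin$, $\otimes$, products, coproducts and $\V$ has a solution in $\SK$, up to linear isomorphism;
\item it contains $\V X$ and $[X\to I]$, each the dual of the other, whenever $X$ is an RB-domain or belongs to $\FVA$;
\item the probabilistic coherence spaces form a full $*$-autonomous subcategory of it.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion combines Proposition~\ref{prop:linear}, Corollary~\ref{cor:FS} and Proposition~\ref{prop:V}.

(i) Let $\mathbf D$ have the objects of $\SK$ and all Scott-continuous maps. By Lemma~\ref{lem:free}, $\V:\mathbf D\to\SK$ is left adjoint to the inclusion, and $[K\to L]\cong\V K\lin L$ lies in $\SK$. So $\mathbf D$ is cartesian closed. We have $\V\{0\}\cong I$ and, naturally in $M\in\SK$,
\[
\V(K\times L)\lin M\;\cong\;[K\to[L\to M]]\;\cong\;(\V K\otimes\V L)\lin M .
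\]
This yields an isomorphism $\V(K\times L)\cong\V K\otimes\V L$ taking $\delta_{(x,y)}$ to $\delta_x\otimes\delta_y$. A linear map out of a tensor product of powerdomains is determined by its values on tensors of Dirac valuations. Naturality and coherence hold on those values. Thus $\V$ is strong symmetric monoidal.

(ii) Each listed functor preserves directed suprema of morphisms. The category has the zero object $\{0\}$ and is closed under bilimits. The inverse-limit construction of Smyth and Plotkin \cite{SmythPlotkin} therefore applies.

(iii) The identity of an RB-domain is a directed supremum of maps through finite posets. By definition \cite{CKL2}, the identity of an object of $\FVA$ is the supremum of an increasing sequence of maps through domains $\V P$ with $P$ finite. In both cases Proposition~\ref{prop:V} gives $\V X\in\SK$. Lemma~\ref{lem:free} identifies its dual with $[X\to I]$.

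(iv) Let $P$ be a probabilistic coherence space on $A$, let $B\subseteq A$ be finite, and let $0<r<1$. The set $P_B=P\cap\R^B$ is convex, downward closed, and a neighbourhood of $0$ in $\R^B_{\ge0}$. So $r^{-1}P_B$ is a neighbourhood of $P_B$ there. For finite $U\subseteq P^\perp$ containing positive multiples of the basis vectors of $\R^B$, the set
\[
Q_U=\{x\in\R^B_{\ge0}:\langle x,u\rangle\le1\text{ for all }u\in U\}
\]
is an intrinsic polytope. These compact sets decrease to $P_B$, so $rQ_U\subseteq P_B\subseteq Q_U$ for some $U$. Hence $x\mapsto r\,x|_B$ factors linearly through $Q_U$. As $B$ and $r$ increase, these maps increase to $\id_P$. Thus $P\in\SK$.

Since $x=\sup_Bx|_B$, every linear map between two such spaces is given by a nonnegative matrix. Conversely, every matrix morphism is linear, and the pointwise order on maps is the entrywise order on matrices. So the inclusion is full and preserves $I$ and $\lin$, hence also duals and tensor products.
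\end{proof}

\subsection{The classification}

We use Jung's theorem that a cartesian closed full subcategory of the pointed continuous dcpos consists either entirely of FS-domains or entirely of L-domains \cite{Jung}; see also \cite[Section~4.3]{AJ}.

\begin{theorem}[Classification for polytopes]\label{thm:classification}
For a polytope $Q$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q$ is split;
\item $Q\in\SK$;
\item $Q$ belongs to a linear solution that contains all intrinsic polytopes.
\end{enumerate}
\end{theorem}

\begin{proof}
The definition of $\SK$ gives (i)$\Rightarrow$(ii). Theorem~\ref{thm:model} and Lemma~\ref{lem:supply} give (ii)$\Rightarrow$(iii).

Let $\mathcal C$ be a solution as in (iii). By Lemma~\ref{lem:free}, its underlying dcpos form a cartesian closed full subcategory of the pointed continuous dcpos. It contains $\Sq$, which has a greatest element. The points $\frac12(1,0,1,0)$ and $\frac12(1,0,0,1)$ of $\Sq$ have the upper bounds $\frac12(2,0,1,1)$ and $\frac12(1,1,1,1)$. Their supremum would have to be $\frac12(1,0,1,1)$, which is not in $\Sq$. So $\Sq$ is not an L-domain, and all members of $\mathcal C$ are FS-domains. Proposition~\ref{prop:necessary}, applied to the polytopes in $\mathcal C$, gives (i).
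\end{proof}

Call a linear solution \emph{generated by its polytopes} if the identity of each member is a directed supremum of maps that factor linearly through polytopes in the solution. Theorem~\ref{thm:classification} immediately gives the following.

\begin{corollary}[Maximality]
The class $\SK$ is the largest linear solution that is generated by its polytopes and contains the intrinsic ones. In particular, it is maximal among all linear solutions generated by their polytopes.
\end{corollary}

\begin{remark}
Two questions are not settled here. We do not know whether $\V X$ belongs to some linear solution for every FS-domain $X$. Nor do we know whether $\SK$ is maximal among linear solutions that need not be generated by their polytopes.
\end{remark}

\end{document}
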